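\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{float}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\PP}{\mathcal P}

\begin{document}

\title{The maximum spectral radius of planar graphs with given minimum degree and connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent
For $3\le\kappa\le\delta\le5$, consider the $\kappa$-connected planar graphs on $n$ vertices with minimum degree at least $\delta$. The graph of maximum spectral radius is known for $(\delta,\kappa)=(3,3)$, by the solution of the Boots--Royle/Cao--Vince conjecture, and for $(4,4)$, by a theorem of Ellingham and Zha. In this paper, we treat the other four pairs for all sufficiently large $n$. For minimum degree four, the unique extremal graph is $K_2+P_{n-8}$ with two octahedra attached. For minimum degree five, it is $K_1+P_{n-19}^2$ with two icosahedra attached. For $5$-connected planar graphs, the maximum is $2+\sqrt{n/2+4}+O(1/n)$, and we determine the unique extremal graph, which is not the bicapped antiprism. For $4$-connected planar graphs of minimum degree five, the maximum is $\sqrt{7n/10}+9/7+O(n^{-1/2})$. In this case, we determine the unique extremal graph when $n\equiv2\pmod{10}$, and describe the extremal graphs up to a bounded number of vertices for the other orders.
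\end{abstract}

\section{Introduction}\label{sec:intro}

Schwenk and Wilson~\cite{SW} asked what can be said about the eigenvalues of a planar graph, and Hong~\cite{H} showed that the largest one is $O(\sqrt n)$. Boots and Royle~\cite{BR} and Cao and Vince~\cite{CV} conjectured that the maximizer is the join $K_2+P_{n-2}$. This was confirmed by Tait and Tobin~\cite{TT} for large $n$, and by Liu, Ning and Wang~\cite{LNW} for all $n\ge9$. The graph $K_2+P_{n-2}$ has vertices of degree three and many separating triangles, so it leaves open what happens under a condition on the minimum degree or the connectivity. Ellingham and Zha~\cite{EZ} proved that a $4$-connected planar graph has spectral radius at most $1+\sqrt{2n-3}$, with equality only for the double wheel $2K_1+C_{n-2}$. Dvo\v r\'ak and Mohar~\cite{DM} gave bounds in terms of the maximum degree, including one for $5$-connected planar graphs, and Hsu~\cite{Hs} studied triangulations of minimum degree five. In this paper, we solve the problem for large $n$ under every condition on the minimum degree and under every condition on the connectivity, and we solve it up to a bounded number of vertices in the one case where both conditions matter.

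The \emph{spectral radius} $\lambda(G)$ is the largest eigenvalue of the adjacency matrix $A(G)$. For $3\le\kappa\le\delta\le5$, let $\PP(n,\delta,\kappa)$ be the class of $\kappa$-connected planar graphs on $n$ vertices with minimum degree at least $\delta$. A graph is \emph{extremal} if it has maximum spectral radius in its class. Completing a planar graph to a triangulation lowers neither the minimum degree nor the connectivity, and it raises the spectral radius if any edge is added. Hence extremal graphs are triangulations, and $\kappa=3$ is the same as imposing no condition on the connectivity. The results above cover $(\delta,\kappa)=(3,3)$ and $(4,4)$. For the other four pairs, the best bounds we know come from the inequality of Hong, Shu and Fang~\cite{HSF} and Nikiforov~\cite{N}, which gives
\[
\lambda(G)\le\frac{3+\sqrt{8n-23}}2\quad(\delta=4),\qquad \lambda(G)\le2+\sqrt{n-3}\quad(\delta=5).
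\]

The first two extremal graphs are obtained by gluing along faces. Let $O_n$ arise from $K_2+P_{n-8}$ by gluing an octahedron onto each of the two faces containing the edge $K_2$. Let $P_m^2$ be the graph on $z_1,\dots,z_m$ in which $z_iz_j$ is an edge when $|i-j|\in\{1,2\}$. With $m=n-19$, let $I_n$ arise from the join of a vertex $a$ and $P_m^2$ by gluing an icosahedron onto each of the faces $az_1z_2$ and $az_{m-1}z_m$.

The other two are built from the pieces in Figure~\ref{fig:units}. A \emph{bead} consists of an \emph{upper} path $u_1u_2u_3$, a \emph{lower} path $v_1v_2v_3$, the \emph{end edges} $u_1v_1$ and $u_3v_3$, and an edge $pq$, with $p$ adjacent to $u_1,u_2,v_1,v_2$ and $q$ adjacent to $u_2,u_3,v_2,v_3$. For $m\ge4$, call $z_i\in V(P_m^2)$ upper if $i$ is odd and lower otherwise. A \emph{long bead} is obtained from $P_m^2$ by identifying each of $z_1z_2$ and $z_{m-1}z_m$ with an end edge of a new bead, upper vertex with upper vertex; two end edges remain. A \emph{short unit}, respectively a \emph{long unit}, is a bead, respectively a long bead, together with two \emph{joints}, one adjacent to both vertices of each end edge. These units have $10$ and $m+14$ vertices. To form a \emph{necklace}, arrange one or more units cyclically, join the second joint of each unit to the first joint of the next, and add two nonadjacent \emph{hubs}: $a$ is adjacent to all joints and upper vertices, and $b$ to all joints and lower vertices. For $n\equiv2\pmod{10}$, let $X_n$ be the necklace of $(n-2)/10$ short units; $X_{12}$ is the icosahedron. Let $Y_n$ be the necklace consisting of one long unit with $m=n-16$.

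\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=1.05,
jt/.style={circle,fill=black,inner sep=2.2pt},
iv/.style={circle,draw=black,fill=white,inner sep=1.5pt}]
\begin{scope}
\node[jt] (w) at (0,0) {}; \node[jt] (W) at (4,0) {};
\foreach \i/\x in {1/0.8,2/2,3/3.2}
{\node[iv,label=above:$u_{\i}$] (u\i) at (\x,0.8) {};
 \node[iv,label=below:$v_{\i}$] (v\i) at (\x,-0.8) {};}
\node[iv,label=left:$p$] (p) at (1.5,0) {};
\node[iv,label=right:$q$] (q) at (2.5,0) {};
\draw (w)--(u1)--(u2)--(u3)--(W)--(v3)--(v2)--(v1)--(w);
\draw (u1)--(v1) (u3)--(v3) (p)--(q);
\draw (u1)--(p)--(u2)--(q)--(u3) (v1)--(p)--(v2)--(q)--(v3);
\node at (2,-1.9) {(a) a short unit};
\end{scope}
\begin{scope}[xshift=5.6cm]
\node[jt] (j) at (0,0) {}; \node[jt] (J) at (7.4,0) {};
\foreach \i/\x in {1/0.8,2/1.8,3/5.6,4/6.6}
{\node[iv] (a\i) at (\x,0.8) {}; \node[iv] (b\i) at (\x,-0.8) {};}
\foreach \i/\x in {1/1.35,2/2.25,3/5.15,4/6.05} {\node[iv] (c\i) at (\x,0) {};}
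\foreach \i/\x in {1/2.8,3/3.7,5/4.6} {\node[iv,label=above:$z_{\i}$] (z\i) at (\x,0.8) {};}
\foreach \i/\x in {2/2.8,4/4.6} {\node[iv,label=below:$z_{\i}$] (z\i) at (\x,-0.8) {};}
\draw (j)--(a1)--(a2)--(z1)--(z3)--(z5)--(a3)--(a4)--(J);
\draw (j)--(b1)--(b2)--(z2)--(z4)--(b3)--(b4)--(J);
\draw (a1)--(b1) (a4)--(b4) (c1)--(c2) (c3)--(c4);
\draw (z1)--(z2)--(z3)--(z4)--(z5);
\draw (a1)--(c1)--(a2)--(c2)--(z1) (b1)--(c1)--(b2)--(c2)--(z2);
\draw (z5)--(c3)--(a3)--(c4)--(a4) (z4)--(c3)--(b3)--(c4)--(b4);
\node at (3.7,-1.9) {(b) a long unit with $m=5$};
\end{scope}
\end{tikzpicture}
\caption{The units of a necklace, with joints solid. The hubs are not drawn.}\label{fig:units}
\end{figure}

Given nonadjacent vertices $a,b$ of a triangulation, a \emph{standard unit} is an induced short unit that is attached to $a,b$ as in a necklace, and whose only further edges join each joint to one more common neighbor of $a$ and $b$.

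\begin{thm}\label{thm:main}
Let $n$ be sufficiently large, and let $G$ be extremal in $\PP(n,\delta,\kappa)$.
\begin{itemize}
\item[$(a)$] If $(\delta,\kappa)=(4,3)$, then $G\cong O_n$ and $\lambda(G)=(3+\sqrt{8n-39})/2+O(1/n)$.
\item[$(b)$] If $(\delta,\kappa)=(5,3)$, then $G\cong I_n$ and $\lambda(G)=2+\sqrt{n-9}+O(1/n)$.
\item[$(c)$] If $(\delta,\kappa)=(5,4)$, then $\lambda(G)=\sqrt{7n/10}+9/7+O(n^{-1/2})$, and all but $O(1)$ vertices of $G$ lie in disjoint standard units for one pair $a,b$. If $n\equiv2\pmod{10}$, then $G\cong X_n$.
\item[$(d)$] If $(\delta,\kappa)=(5,5)$, then $G\cong Y_n$ and $\lambda(G)=2+\sqrt{n/2+4}+O(1/n)$.
\end{itemize}
\end{thm}

Thus the maximum of $\lambda^2/n$ tends to $2$ when $\delta\le4$, whereas for $\delta=5$ it tends to $1$, $7/10$ or $1/2$ as $\kappa$ is $3$, $4$ or $5$. The obvious candidates fail in two cases. The double wheel is not extremal for minimum degree four. Its $5$-connected analogue is the bicapped antiprism, which has two vertices of degree $(n-2)/2$ and spectral radius $2+\sqrt{n/2+3}$. It loses to $Y_n$, whose hubs have smaller degrees but share two neighbors.

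The proofs measure each degree by its excess over $\delta$. Euler's formula fixes the total excess, and we show that almost all of it sits on one or two vertices. Summing the eigenequation against the excess goes back to the row-sum arguments of~\cite{EZ,HSF}, and our identity~\eqref{eq:master} is a version of identities in~\cite{LNW}. The main structural tool is that the non-neighbors of a vertex in a triangulation of minimum degree five contain a wheel on at least six vertices, which was observed by Hsu~\cite{Hs}. We need such a wheel in every end-block, and counting the vertices and faces of these wheels yields the constant $7/10$. Part $(c)$ is completed by replacing the exceptional vertices while keeping the other Perron coordinates. Comparisons of this kind appear in~\cite{TT} and, for face hypergraphs, in the work of Liu and O~\cite{LO}.

The tools are developed in Section~\ref{sec:def}. The four parts of Theorem~\ref{thm:main} are proved in Subsections~\ref{sec:four}--\ref{sec:5conn}, and Section~\ref{sec:remark} lists what remains open. We refer to Mohar and Thomassen~\cite{MT} for plane graphs and to Brouwer and Haemers~\cite{BH} for eigenvalues.

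\section{Definitions and Tools}\label{sec:def}

Let $G$ be a plane triangulation with vertex set $V$ and $n=|V|$ large. We write $d(v)$, $N(v)$ and $N[v]$ for the degree, neighborhood and closed neighborhood of $v$, and put $R(v)=V\setminus N[v]$. The neighbors of $v$ form a cycle, the \emph{link} of $v$. Since $K_{3,3}$ is nonplanar, three vertices have at most two common neighbors.

Minimal vertex cuts of a triangulation induce cycles. Therefore $G$ is $4$-connected if and only if every triangle bounds a face, and then all links are induced. It is $5$-connected if and only if, in addition, it has no induced $4$-cycle. In that case, two vertices have at most two common neighbors, and two common neighbors of a nonadjacent pair are adjacent.

\begin{lem}\label{lem:necklace}
Every necklace is a $4$-connected triangulation of minimum degree five, and $Y_n$ is $5$-connected.
\end{lem}

\begin{proof}
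The faces and degrees can be read from Figure~\ref{fig:units}. The links of the hubs are induced. A triangle avoiding the hubs lies in a bead or in $P_m^2$, or consists of a joint and an end edge. All these triangles are faces.

In $Y_n$, a vertex not adjacent to a hub $h$ has at most two neighbors in $N(h)$, and if it has two, they are adjacent. So an induced $4$-cycle avoids the hubs. It is then too short to use the edge between the joints. The remaining graph is obtained by gluing beads and triangles along edges, which creates no new induced cycle. Finally, a bead has no induced $4$-cycle, being an induced subgraph of the icosahedron.
\end{proof}

Let $K$ be a cycle bounding a disc that contains no chord of $K$, and suppose the subgraph $Q$ induced by the interior vertices has at least two vertices. The interior neighbors of each vertex of $K$ form a nonempty path, and consecutive vertices of $K$ share an interior neighbor. It follows that $Q$ is connected. Its \emph{inner faces}, those not containing $K$, are faces of $G$. Let $f$ be their number, and let $W$ be the boundary walk of the remaining face. The edges between $K$ and $Q$ triangulate the annulus between $K$ and $W$. Together with Euler's formula, this gives
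\begin{equation}\label{eq:annulus}
e(K,Q)=|K|+|W|,\qquad |W|=2|Q|-2-f.
\end{equation}
An occurrence of a vertex on $W$ is a \emph{corner}. A vertex on $W$ has as many corners as there are blocks of $Q$ containing it. The edges from a corner to $K$ end at consecutive vertices of $K$. A vertex of $K$ has exactly one neighbor in $Q$ if and only if it occurs in such a sequence in a position other than the first or last.

\begin{lem}\label{lem:wheel}
Suppose $G$ has minimum degree five, and let $K,Q$ be as above. Let $B$ be a block of $Q$ and $r\in V(B)$. Suppose no vertex of $B-r$ is a cut vertex of $Q$ or the only neighbor in $Q$ of some vertex of $K$. Then $B$ has a vertex that is not on $W$. In particular, $B$ has at least six vertices and at least five inner faces.
\end{lem}

\begin{proof}
A vertex of $B-r$ has at most one corner, and hence at most two neighbors on $K$. So it has at least three neighbors in $B$, and $B$ is not an edge. If all vertices of $B$ were on $W$, then $B$ would be maximal outerplanar and would have two vertices of degree two. Thus some vertex of $B$ is not on $W$, and all its neighbors and incident faces belong to $B$.
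\end{proof}

If $G$ is $4$-connected of minimum degree five, we may take $K$ to be the link of any vertex $v$ and $Q=G[R(v)]$. Each vertex of $K$ then has at least two neighbors in $Q$. Let $k_v(u)$ be the number of corners of $u\in R(v)$, and put
\[
\ell(v)=\sum_{u\in R(v)}\bigl(k_v(u)-2\bigr)_+,\qquad\text{where } s_+=\max\{s,0\}.
\]

\begin{lem}\label{lem:count}
Let $G$ be $4$-connected of minimum degree five, and let $v\in V$.
\begin{itemize}
\item[$(i)$] Every $u\in R(v)$ satisfies $|N(u)\cap N(v)|\le2k_v(u)$.
\item[$(ii)$] Every end-block of $G[R(v)]$ has at least five vertices that are not cut vertices.
\item[$(iii)$] $|R(v)|\ge5\ell(v)$ and $d(v)\le2|R(v)|-5\ell(v)$.
\item[$(iv)$] If $G$ is $5$-connected, then $d(v)\le n/2$.
\end{itemize}
\end{lem}

\begin{proof}
No corner sends three edges to the link, which gives $(i)$. Part $(ii)$ follows from Lemma~\ref{lem:wheel}.

$(iii)$ A cut vertex $u$ has degree $k_v(u)$ in the block tree of $G[R(v)]$, so this tree has at least $\ell(v)$ leaves. By Lemma~\ref{lem:wheel}, $|R(v)|\ge5\ell(v)$ and $f\ge5\ell(v)$. Since $e(K,Q)\ge2d(v)$, equation~\eqref{eq:annulus} gives $d(v)\le|W|\le2|R(v)|-f$.

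$(iv)$ Now $2d(v)\le e(K,Q)\le2|R(v)|$.
\end{proof}

A \emph{strip} is a disc without interior vertices that is bounded by two disjoint paths and two edges joining their ends, and is triangulated by edges between the paths. Each of its triangles has exactly one edge on the paths.

\begin{lem}\label{lem:strip}
Suppose $G$ has minimum degree five and contains a strip, each of whose paths lies on the link of a vertex outside the strip. Then the strip is a copy of $P_m^2$, with the odd and the even vertices forming the two paths.
\end{lem}

\begin{proof}
If two consecutive triangles had their path edges on the same path, the common vertex of these edges would have degree four in $G$. So the triangles alternate between the paths.
\end{proof}

We turn to the eigenequation. Suppose $G$ has minimum degree at least $\delta\in\{4,5\}$. The \emph{excess} of $v$ is $\eta(v)=d(v)-\delta\ge0$. Write $\lambda=\lambda(G)$, let $x$ be the Perron vector with largest coordinate $1$, and put $S=\sum_vx_v$. For $U\subseteq V$, let $x(U)$ and $\eta(U)$ be the corresponding sums. Euler's formula and the eigenequation give
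\begin{equation}\label{eq:basic}
\eta(V)=(6-\delta)n-12,\qquad(\lambda-\delta)S=\sum_v\eta(v)x_v,\qquad S=(\lambda+1)x_v+x(R(v)),
\end{equation}
the last for every $v$. If $x_a=1$, these combine to
\begin{equation}\label{eq:master}
(\lambda-\delta)(\lambda+1)+(\lambda-\delta)\,x(R(a))+\sum_v\eta(v)(1-x_v)=(6-\delta)n-12.
\end{equation}
Every graph to which we apply these formulas has $\lambda\ge\sqrt n/2$, either by extremality or because it has a vertex of degree at least $n/4$. Since $\lambda^2<6n$ and $\lambda S<6n$, we have $\lambda=\Theta(\sqrt n)$ and $S=O(\sqrt n)$.

For a set $H$ of at most two vertices and $v\notin H$, put $t_v=|N(v)\cap H|$ and $T_v=x(N(v)\cap H)$.

\begin{lem}\label{lem:small}
If $|H|\le2$ and $\eta(V\setminus H)=O(\sqrt n)$, then every $v\notin H$ satisfies $x_v=O(1/\lambda)$ and $\lambda x_v=T_v+O(d(v)/\lambda)$. In particular, the largest coordinate of $x$ is attained in $H$.
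\end{lem}

\begin{proof}
Since $\lambda x_u\le d(u)$ for every $u$,
\[
\lambda^2x_v\le2\lambda+\sum_{u\in N(v)\setminus H}d(u)\le2\lambda+\delta d(v)+\eta(V\setminus H)=O(\sqrt n).
\]
Substituting this bound in the eigenequation gives the second estimate.
\end{proof}

\begin{lem}\label{lem:dominant}
Suppose $(\lambda-\delta)(\lambda+1)\ge(6-\delta)n-O(1)$. Let $x_a=1$ and $H=\{v:x_v\ge9/10\}$. Then $|H|\le2$, $\eta(V\setminus H)=O(1)$, $x(R(a))=O(1/\lambda)$, and $\eta(v)(1-x_v)=O(1)$ for every $v$.
\end{lem}

\begin{proof}
The last three assertions follow from~\eqref{eq:master}. Hence $S\le\lambda+2$, and each $v\in H$ has $x(V\setminus N(v))=S-\lambda x_v\le\lambda/10+2$. The common neighbors of three vertices of $H$ would therefore have total weight at least $7\lambda/10-6$, but there are at most two of them.
\end{proof}

The following expansions apply both to the candidates and, later, to the extremal graphs. In $(i)$ we take $\delta=4$, and in the other parts $\delta=5$.

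\begin{prop}\label{prop:values}
\begin{itemize}
\item[$(i)$] Let $a,b$ be adjacent. Suppose that, among the other vertices, $\alpha$ are adjacent to $a$ only, $\beta$ to $b$ only and $\rho$ to neither, where $\alpha+\beta+\rho=O(1)$. Then
\[
\lambda^2-3\lambda=2n-6-\tfrac32(\alpha+\beta)-2\rho+O(n^{-1/2}).
\]
\item[$(ii)$] If $\rho=|R(a)|=O(1)$, then
\[
\lambda^2-4\lambda=n-1-\rho+\frac{\eta(N(a))-e(R(a),N(a))}\lambda+O(1/n).
\]
\item[$(iii)$] If all but $O(1)$ vertices lie in disjoint standard units for $a,b$, then
\[
\lambda=\sqrt{7n/10}+9/7+O(n^{-1/2}).
\]
\item[$(iv)$] Let $a,b$ be nonadjacent with $c\le2$ common neighbors, and suppose $\rho=O(\sqrt n)$ other vertices are adjacent to neither. Then $\rho\ge c$ and
\[
\lambda^2-4\lambda=c+\frac{d(a)x_a+d(b)x_b}{x_a+x_b}+O\Bigl(\frac{1+\rho}{\sqrt n}\Bigr).
\]
\end{itemize}
\end{prop}

\begin{proof}
Take $H=\{a\}$ in $(ii)$ and $H=\{a,b\}$ otherwise, and put $\sigma=x(H)$.

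$(i)$ Here $\eta(V\setminus H)=\alpha+\beta+2\rho-2$. By Lemma~\ref{lem:small}, we may assume $x_a=1$, and then $x(R(a))=\beta x_b/\lambda+O(1/n)$ and $x(R(b))=\alpha/\lambda+O(1/n)$. By~\eqref{eq:basic}, $(\lambda+1)(1-x_b)=x(R(b))-x(R(a))$, so $1-x_b=(\alpha-\beta)/\lambda^2+O(\lambda^{-3})$. Now~\eqref{eq:master} gives $\lambda^2=2n+O(\sqrt n)$, whence $\eta(b)(1-x_b)=(\alpha-\beta)/2+O(1/\lambda)$. A second use of~\eqref{eq:master} yields
\[
\lambda^2-3\lambda-4+\beta+\frac{\alpha-\beta}2+(\alpha+\beta+2\rho-2)=2n-12+O(1/\lambda).
\]

$(ii)$ Here $\eta(V\setminus H)=\rho-6$. By Lemma~\ref{lem:small}, $x_v=1/\lambda+O(\lambda^{-2})$ on $N(a)$, and so $x_v=|N(v)\cap N(a)|/\lambda^2+O(\lambda^{-3})$ on $R(a)$. Substitute these values in~\eqref{eq:master}.

$(iii)$ The vertices of a standard unit have degree five, and a common neighbor of $a,b$ is adjacent to at most two joints. Hence $\eta(V\setminus H)=O(1)$. By Lemma~\ref{lem:small} and the eigenequation,
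\[
x_v=\frac{T_v}\lambda+\frac1{\lambda^2}\sum_{u\in N(v)\setminus H}T_u+O(\lambda^{-3})\qquad(v\notin H).
\]
Over a standard unit, $t_vT_v$ sums to $7\sigma$. The quantity $t_v\sum_{u\in N(v)\setminus H}T_u$ sums to $18\sigma$: the joints give $8\sigma$, the vertices of the end edges give $8\sigma$, and $u_2,v_2$ give $2\sigma$. Since $\lambda\sigma=\sum_{v\notin H}t_vx_v$, we obtain $\lambda^2=7n/10+9n/(5\lambda)+O(1)$. Thus $\lambda^2=7n/10+18\lambda/7+O(1)$.

$(iv)$ Let $C$ and $U$ be the sets of vertices outside $H$ adjacent to both and to neither of $a,b$. Since $d(a)+d(b)=n-2+c-\rho$, we have $\eta(V\setminus H)=\rho-c\ge0$. Put $\varepsilon=(1+\rho)/\sqrt n$. By Lemma~\ref{lem:small}, the quantities $\lambda x(C)-c\sigma$, $\lambda x(U)$ and $\sum_{v\notin H}\eta(v)x_v$ are all $O(\varepsilon)$. Since $S=(\lambda+1)\sigma-x(C)+x(U)$, the second identity in~\eqref{eq:basic} becomes
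\[
\sigma\bigl((\lambda-5)(\lambda+1)-c\bigr)=d(a)x_a+d(b)x_b-5\sigma+O(\varepsilon).\qedhere
\]
\end{proof}

\section{Main Results}\label{sec:main}

\subsection{Minimum degree four}\label{sec:four}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(a)$]
The graph $O_n$ has minimum degree four. It satisfies the hypothesis of Proposition~\ref{prop:values}$(i)$ with $\alpha=\beta=2$ and $\rho=0$, so it has $\lambda^2-3\lambda=2n-12+O(n^{-1/2})$. This gives the stated value.

Let $G$ be extremal, so that Lemma~\ref{lem:dominant} applies. As $\eta(V)=2n-12$, the set $H$ consists of two vertices $a,b$, both of degree $n-O(1)$. They are adjacent because $x(R(a))=o(1)$. By Proposition~\ref{prop:values}$(i)$ and extremality,
\begin{equation}\label{eq:cost}
\tfrac32(\alpha+\beta)+2\rho\le6.
\end{equation}
List the common neighbors as $w_1,\dots,w_c$ in their order around $a$, starting at the edge $ab$. Then $abw_1$ and $abw_c$ are faces. For $1\le i<c$, let $D_i$ be the disc bounded by $aw_ibw_{i+1}$ that does not contain $ab$. Since $d(w_1)\ge4$, the disc $D_1$ has an interior vertex.

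Suppose $D_1$ contains the edge $w_1w_2$. Then one of its two triangles has interior vertices, and it has at least three, because the minimum degree is four. They contribute at least $9/2$ to~\eqref{eq:cost}. Suppose instead that $D_1$ has no chord. Then each of $a,b$ has an interior neighbor, and these are distinct, so the contribution is at least $3$. If it equals $3$, these are the only interior vertices, and they are adjacent to each other and to $w_1,w_2$. Together with $a,b,w_1,w_2$, they form an octahedron.

The same holds for $D_{c-1}$. By~\eqref{eq:cost}, both discs contribute exactly $3$, and every other $D_i$ has no interior vertex and so contains the edge $w_iw_{i+1}$. Hence $G\cong O_n$.
\end{proof}

\subsection{Minimum degree five}\label{sec:five}

The graph $I_n$ has minimum degree five, with $|R(a)|=12$, $\eta(N(a))=6$ and $e(R(a),N(a))=20$. Proposition~\ref{prop:values}$(ii)$ gives the value in Theorem~\ref{thm:main}$(b)$. It also shows that an extremal graph $G$ in $\PP(n,5,3)$ satisfies
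\begin{equation}\label{eq:lower5}
\lambda^2-4\lambda\ge n-13-\frac{14}{\sqrt n}-O(1/n).
\end{equation}
Let $x_a=1$, and write $R=R(a)$.

\setcounter{claim}{0}
\begin{claim}\label{cl:onehub}
$|R|\le12$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:dominant}, and suppose $H=\{a,b\}$ with $b\ne a$. By Lemma~\ref{lem:small}, $9\lambda/10\le1+O(d(b)/\lambda)$, so $d(b)=\Omega(n)$. Hence $1-x_b=O(1/n)$, and~\eqref{eq:basic} gives $x(R(b))=O(1/\lambda)$. Let $C=N(a)\cap N(b)$ and $U=V\setminus(C\cup H)$. Since $U\subseteq R(a)\cup R(b)$, we have $x(U)=O(1/\lambda)$ and $x(C)=\lambda-O(1)$. A vertex of $C$ has at most two neighbors in $C$, and therefore has a neighbor in $U$. Summing the eigenequation over $U$ gives $\lambda x(U)\ge x(C)$, a contradiction.

Thus $H=\{a\}$ and $|R|=\eta(V\setminus H)+6=O(1)$. Now compare Proposition~\ref{prop:values}$(ii)$ with~\eqref{eq:lower5}.
\end{proof}

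The chords of the link of $a$ divide the side of the link not containing $a$ into \emph{regions}. The regions form a tree, two being adjacent when they share a chord. There is at least one chord: otherwise every vertex of $N(a)$ would have a neighbor in $R$, whereas the vertices of $R$ have bounded degree. So the tree has at least two leaves.

\begin{claim}\label{cl:leaf}
A leaf region has at least six interior vertices. If it has exactly six, they induce a wheel whose center has degree five in $G$.
\end{claim}

\begin{proof}
Let $K$ be the boundary of the region, $uv$ its chord, and $Q$ the subgraph induced by its interior vertices. Every vertex of $K$ other than $u,v$ has at least two neighbors in $Q$. Let $z\in V(Q)$ form a face with $u,v$. If $u$ or $v$ has only one neighbor in $Q$, that neighbor is $z$. If $Q$ is a block, take $B=Q$ and $r=z$. Otherwise, choose an end-block $B$ with cut vertex $r$ such that $z\notin V(B-r)$. By Lemma~\ref{lem:wheel}, $Q$ contains a vertex together with its whole link, so $|Q|\ge6$.

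If $|Q|=6$, this link is a $5$-cycle. A chord of it would cut off a triangulated polygon without interior vertices, and an ear of that polygon would have degree three in $G$. So $Q$ is a wheel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(b)$]
By Claims~\ref{cl:onehub} and~\ref{cl:leaf}, there are exactly two leaf regions, and $G[R]$ consists of two wheels on six vertices. Hence $e(R,N(a))=20+\eta(R)$ and $\eta(N(a))=6-\eta(R)$. By Proposition~\ref{prop:values}$(ii)$,
\[
\lambda^2-4\lambda=n-13-\frac{14+2\eta(R)}{\sqrt n}+O(1/n),
\]
so~\eqref{eq:lower5} forces $\eta(R)=0$. In each leaf region, every rim vertex of the wheel thus has exactly two neighbors on the boundary $K$. By~\eqref{eq:annulus}, $|K|=5$. No corner has three edges, so each vertex of $K$ has at least two, and hence exactly two, neighbors on the rim. The wheel, $K$ and $a$ therefore form an icosahedron.

The other regions have no interior vertices, so they are triangles. They form a path in the tree, and hence a strip whose two paths lie on the link of $a$. Lemma~\ref{lem:strip} gives $G\cong I_n$.
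\end{proof}

\subsection{The $4$-connected problem with minimum degree five}\label{sec:4conn}

Let $G$ be extremal in $\PP(n,5,4)$. There is a necklace on $n$ vertices with exactly one long unit, for which $4\le m\le13$. By Lemma~\ref{lem:necklace} and Proposition~\ref{prop:values}$(iii)$, we have $\lambda^2\ge7n/10$. Let $x_a=1$.

\setcounter{claim}{0}
\begin{claim}\label{cl:twohubs}
There is $b\in R(a)$ with $x_b=1-O(n^{-1/2})$ and $|N(a)\cap N(b)|\ge n/5-O(\sqrt n)$, such that $x_v=O(1/\lambda)$ for all $v\ne a,b$.
\end{claim}

\begin{proof}
Adjacent vertices have exactly two common neighbors. By Lemma~\ref{lem:count}$(i)$, every vertex $v$ satisfies
\begin{equation}\label{eq:twostep}
\begin{aligned}
\lambda^2x_v&=d(v)x_v+\sum_{u\ne v}|N(u)\cap N(v)|\,x_u\\
&\le d(v)+2\ell(v)+4S-2\sum_{u\in R(v)}\bigl(k_v(u)-2\bigr)_+(1-x_u).
\end{aligned}
\end{equation}
Since $n-1=d(v)+|R(v)|$, we also have
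\begin{equation}\label{eq:seven}
7(n-1)-10\bigl(d(v)+2\ell(v)\bigr)=\bigl[|R(v)|-5\ell(v)\bigr]+3\bigl[2|R(v)|-5\ell(v)-d(v)\bigr],
\end{equation}
and both brackets are nonnegative by Lemma~\ref{lem:count}$(iii)$.

Suppose $x_v=1-O(n^{-1/2})$. Then $\lambda^2x_v\ge7n/10-O(\sqrt n)$, so both brackets in~\eqref{eq:seven} and the last sum in~\eqref{eq:twostep} are $O(\sqrt n)$. It follows that $d(v)=n/2+O(\sqrt n)$ and $\ell(v)=n/10+O(\sqrt n)$. The coefficients in that sum add up to $\ell(v)$, so some $u\in R(v)$ has $x_u=1-O(n^{-1/2})$.

Apply this to $a$ to obtain $b$, and then apply it to $b$. Both vertices have degree $n/2+O(\sqrt n)$, so the other vertices have total excess $O(\sqrt n)$, and Lemma~\ref{lem:small} bounds their coordinates. Finally, $\sum_u|N(u)\cap N(a)|<6n$, so the first line of~\eqref{eq:twostep} gives $\lambda^2\le d(a)+|N(a)\cap N(b)|+O(\sqrt n)$.
\end{proof}

Put $H=\{a,b\}$, and let $w_1,\dots,w_c$ be the common neighbors in cyclic order. The cycles $aw_ibw_{i+1}$ divide the sphere into $c$ discs. A disc is \emph{full} if it has an interior vertex, and \emph{empty} otherwise. As every triangle is a face, a disc is empty exactly when it contains the edge $w_iw_{i+1}$. No two consecutive discs are empty, since $d(w_i)\ge5$. For a full disc with $s$ interior vertices, $\rho$ of which have no neighbor in $H$, define its \emph{defect} to be $2s+5\rho-26$.

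\begin{claim}\label{cl:defect}
Every full disc has $\rho\ge2$ and nonnegative defect. If the defect is zero, then its interior vertices and $w_i,w_{i+1}$ form a short unit attached to $a,b$ as in a necklace.
\end{claim}

\begin{proof}
Let $\alpha,\beta,j,j'$ be the numbers of interior neighbors of $a,b,w_i,w_{i+1}$. They are positive because the disc has no chord, and $s=\alpha+\beta+\rho$. If $j=1$, the interior neighbor of $w_i$ would be adjacent to both $a$ and $b$. Hence $j\ge2$, and likewise $j'\ge2$. The disc has $3s+1$ interior edges, so summing over its interior vertices gives
\[
s\ge\sum_v\bigl(6-d(v)\bigr)=\alpha+\beta+j+j'-2.
\]
Thus $\rho\ge2$, and equality forces $j=j'=2$ and all interior degrees to be five.

The disc has $\beta+\rho$ interior vertices in $R(a)$. In $G[R(a)]$, the vertex $b$ separates them from the vertices in the other full discs. They therefore include the non-cut vertices of an end-block, and $\beta+\rho\ge5$ by Lemma~\ref{lem:count}$(ii)$. By symmetry, $\alpha+\rho\ge5$. Consequently,
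\[
2s+5\rho-26=2(\alpha+\rho-5)+2(\beta+\rho-5)+3(\rho-2)\ge0.
\]
If equality holds, then $\alpha=\beta=3$ and $\rho=2$. Adding the edge $w_iw_{i+1}$ outside the disc then produces a $5$-regular triangulation, which is the icosahedron $X_{12}$. The last assertion follows because the icosahedron is edge-transitive.
\end{proof}

A full disc of defect zero lying between two empty discs gives a standard unit, and these units are disjoint. Let $M$ be the set of vertices outside $H$ and outside these units. Since $t_v^2$ sums to $14$ over a short unit,
\[
D:=7(n-2)-5\sum_{v\notin H}t_v^2=7|M|-5\sum_{v\in M}t_v^2.
\]

\begin{claim}\label{cl:loss}
$|M|\le11D$.
\end{claim}

\begin{proof}
Let $k$ be the number of full discs, $\Delta$ their total defect, and $g$ the number of vertices $w_i$ lying on two full discs. Then $c=2k-g$. With sums over the full discs, $n-2=c+\sum s$ and $\sum_vt_v^2=4c+\sum(s-\rho)$. Hence
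\[
D=\sum(2s+5\rho)-13c=\Delta+13g.
\]
Every vertex of $M$ lies in or on a full disc that has positive defect or is next to another full disc. A disc of defect $i\ge1$ has $s+2\le10+i/2\le11i$. At most $2g$ full discs of defect zero are next to a full disc, and each has $s+2=10$. So $|M|\le11\Delta+20g\le11D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(c)$]
Suppose that $|M|$ is a positive multiple of $10$ or that $|M|\ge18$. Arrange the vertices of $M$ into new units. If $10$ divides $|M|$, use only short units; otherwise, use one long unit with $4\le m\le13$ and make the rest short. Keep the standard units of $G$ in their cyclic order, and insert the new units consecutively at a place where $G$ has vertices of $M$. This gives a necklace $G'$ on $V$ with hubs $a,b$ that contains every edge of $G-M$.

For $v\in M$, put $t'_v=|N_{G'}(v)\cap H|$ and $T'_v=x(N_{G'}(v)\cap H)$. Let $D'=7|M|-5\sum_{v\in M}t_v'^2$. Then $D'=O(1)$, and $D'=0$ if $10$ divides $|M|$. Define $y_v=T'_v/\lambda$ on $M$ and $y_v=x_v$ elsewhere. By Lemma~\ref{lem:necklace} and extremality, $\lambda(G')\le\lambda$. Therefore
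\begin{align*}
0&\ge\bigl(y^{\top}A(G')y-\lambda y^\top y\bigr)-\bigl(x^{\top}A(G)x-\lambda x^\top x\bigr)\\
&\ge\sum_{v\in M}\Bigl(\frac{T_v'^2}\lambda-\bigl(2T_vx_v-\lambda x_v^2\bigr)\Bigr)-2\sum_{uv}x_ux_v,
\end{align*}
where the last sum runs over the edges of $G-H$ meeting $M$. There are $O(|M|)$ such edges, because $G[M]$ is planar and a vertex of $M$ has at most two neighbors in standard units. By Claim~\ref{cl:twohubs}, that sum is $O(|M|/n)$. Moreover, $2T_vx_v-\lambda x_v^2\le T_v^2/\lambda$, and both $T_v-t_v$ and $T'_v-t'_v$ are $O(n^{-1/2})$. Hence
\[
0\ge\frac{D-D'}{5\lambda}-O\Bigl(\frac{|M|}n\Bigr).
\]
By Claim~\ref{cl:loss}, $D-D'\le O(D/\sqrt n)$. So $D\le2D'$ and $|M|\le22D'$.

Thus $|M|=O(1)$ in every case, and Proposition~\ref{prop:values}$(iii)$ gives the value of $\lambda$. If $n\equiv2\pmod{10}$, then $10$ divides $|M|$, and the argument shows that $M=\emptyset$. This means that $G\cong X_n$.
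\end{proof}

\subsection{The $5$-connected problem}\label{sec:5conn}

The hubs of $Y_n$ have degrees at least $(n-5)/2$, with $c=2$ and $\rho=4$ in the notation of Proposition~\ref{prop:values}$(iv)$. Hence $Y_n$ satisfies
\begin{equation}\label{eq:lower55}
\lambda^2-4\lambda\ge n/2-1.
\end{equation}
The first claim applies to $Y_n$ as well as to an extremal graph.

\setcounter{claim}{0}
\begin{claim}\label{cl:formula}
Every $5$-connected triangulation satisfying~\eqref{eq:lower55} has vertices $a,b$ as in Proposition~\ref{prop:values}$(iv)$ for which
\[
\lambda^2-4\lambda=\frac{n-2+3c-\rho}2+O\Bigl(\frac{1+\rho}{\sqrt n}\Bigr).
\]
\end{claim}

\begin{proof}
Two vertices have at most two common neighbors, so $(\lambda^2-d(v))x_v\le2S$ for every $v$. Together with Lemma~\ref{lem:count}$(iv)$, this shows that
\begin{equation}\label{eq:half}
n/2-O(\sqrt n)\le d(v)\le n/2\qquad\text{whenever }x_v\ge1/2.
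\end{equation}
Let $x_a=1$. Then $\lambda^2\le d(a)+2\lambda+2x(R(a))$, so~\eqref{eq:lower55} gives $x(R(a))\ge\lambda-1$. By~\eqref{eq:master},
\[
\sum_v\eta(v)(1-x_v)\le n-2\lambda(\lambda-5)\le10\lambda.
\]
The vertices other than $a$ have total excess at least $n/2-7$, so one of them, say $b$, has $x_b=1-O(n^{-1/2})$. By~\eqref{eq:half}, the set $U=V\setminus(N[a]\cup N[b])$ has size $\rho=O(\sqrt n)$.

Suppose $ab$ is an edge. Each vertex of $N(a)\setminus N[b]$ has at least two neighbors in $R(a)$. These lie in $U$, since a neighbor in $N(b)\setminus N[a]$ would give an induced $4$-cycle. But at most $2\rho$ edges join $U$ to $N(a)$, contrary to~\eqref{eq:half}. So $a,b$ are nonadjacent.

Now $d(a)+d(b)=n-2+c-\rho$, and both degrees are at most $n/2$, so $|d(a)-d(b)|\le\rho+2$. Since $x_a-x_b=O(n^{-1/2})$, the claim follows from Proposition~\ref{prop:values}$(iv)$.
\end{proof}

In $Y_n$, the vertices $a,b$ must be the hubs, so $\lambda^2-4\lambda=n/2+O(n^{-1/2})$. This is the value in Theorem~\ref{thm:main}$(d)$.

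Let $G$ be extremal in $\PP(n,5,5)$, with $a,b,U$ as in Claim~\ref{cl:formula}. Comparison with $Y_n$ gives first $\rho=O(1)$ and then $3c-\rho\ge2$. Since $\rho\ge c$ and $c\le2$, either $c=2$ and $\rho\le4$, or $c=\rho=1$. A vertex of $U$ has at most two neighbors in each of $N(a)$ and $N(b)$, so it has a neighbor in $U$. This excludes $\rho=1$.

The two common neighbors $w,w'$ are adjacent. Write the links of $a$ and $b$ as $wu_1\cdots u_\alpha w'$ and $wv_1\cdots v_\beta w'$. These two paths bound a disc whose interior vertices are those of $U$. As links are induced, every chord in this disc has the form $u_iv_j$; call it a \emph{rung}.

\begin{claim}\label{cl:rung}
Every rung other than $u_1v_1$ has a vertex of $U$ on the side containing $w$. Every rung other than $u_\alpha v_\beta$ has a vertex of $U$ on the side containing $w'$.
\end{claim}

\begin{proof}
Suppose the side containing $w$ has no vertex of $U$. It is then triangulated by rungs, so $wu_1v_1$ is a face. If the given rung is not $u_1v_1$, the other face on $u_1v_1$ also lies on this side, and its third vertex is $u_2$ or $v_2$. Then $u_1$ or $v_1$ has degree four, a contradiction. The second assertion is symmetric.
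\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(d)$]
Some $u_i$ with $1<i<\alpha$ has no neighbor in $U$, and so lies on a rung. By Claim~\ref{cl:rung}, both sides of this rung meet $U$. Since $G[U]$ has no isolated vertex and $\rho\le4$, it consists of two disjoint edges, one on each side.

Let $pq$ be one of these edges. The neighbors of $p$ are $q$, two adjacent vertices of $N(a)$ and two adjacent vertices of $N(b)$, all five distinct. Hence the link of $p$ has the form $quu'v'v$, with $u,u'\in N(a)$ and $v,v'\in N(b)$, and none of these is $w$ or $w'$. In the same way, the link of $q$ is $puu''v''v$. Here $u''\ne u'$ and $v''\ne v'$, because $p,q$ have only two common neighbors. So the faces at $p$ and $q$ form a bead between the rungs $u'v'$ and $u''v''$.

By Claim~\ref{cl:rung}, one bead has the end edge $u_1v_1$ and the other has the end edge $u_\alpha v_\beta$. The part of the disc between the beads is a strip whose paths lie on the links of $a$ and $b$. By Lemma~\ref{lem:strip}, the strip and the two beads form a long bead, after interchanging $a$ and $b$ if necessary. With the joints $w,w'$, this gives $G\cong Y_n$.
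\end{proof}

\section{Concluding Remarks}\label{sec:remark}

For $(\delta,\kappa)=(5,4)$ and $n\not\equiv2\pmod{10}$, Theorem~\ref{thm:main}$(c)$ does not identify the extremal graph completely. The proof confines the undetermined part to a bounded number of discs of bounded size. Choosing these discs and their positions would require further terms in the expansion of $\lambda$.

All four parts are proved only for large $n$, and we have made no attempt to estimate the thresholds. In the unrestricted problem, the exceptional orders are $7$ and $8$~\cite{LNW}. It would be of interest to find the corresponding lists for the four classes considered here.

Zhai, Fang and Lin~\cite{ZFL} determined the extremal graphs of fixed Euler genus and large order, and these contain $K_2+P_{n-2}$ as a spanning subgraph. Under a condition on the minimum degree, identity~\eqref{eq:master} holds for triangulations of any surface with a different constant term. Lemma~\ref{lem:wheel}, however, uses that the non-neighbors of a vertex lie in discs. We do not know the extremal graphs of minimum degree five on any surface other than the sphere.

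\end{document}
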